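\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gu}{\overline{\Gamma}}
\newcommand{\Gl}{\underline{\Gamma}}

\begin{document}

\title{An elementary proof of well-posedness\\ for kinetic McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
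\maketitle

\begin{abstract}
Pascucci and Rondelli proved that kinetic McKean-Vlasov equations with H\"older coefficients and
law-dependent diffusion are weakly well posed, and that the solution is a Feller process whose
transition density has two-sided Gaussian bounds. We give a short proof of the whole theorem which
takes nothing from the regularity theory of degenerate equations. The key step is a one-dimensional
Gronwall inequality for the supremum norm of the first and second velocity derivatives of the
backward solution. It yields uniqueness for the linear equation, the Markov and Feller properties,
and a contraction on a set of coefficients. The Gaussian bounds follow from the same two tools,
It\^o's formula and one estimate for an explicit Gaussian kernel.
\end{abstract}

\section{Introduction}
In kinetic theory a particle is described by its position $X_t\in\R^d$ and its velocity
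$V_t\in\R^d$. If the random force acting on it depends on the distribution $[Z_t]$ of the state
$Z_t=(X_t,V_t)$, one obtains the McKean-Vlasov (MKV) system
\begin{equation}\label{eL}
\begin{cases}
 \dd V_t=b(t,Z_t,[Z_t])\dd t+\sigma(t,Z_t,[Z_t])\dd W_t,\\
 \dd X_t=V_t\,\dd t .
\end{cases}
\end{equation}
Here the noise reaches the position only through the drift. Moreover, since $\sigma$ depends on the
law, two solutions cannot be compared by Girsanov's theorem. Pascucci and Rondelli \cite{PR} proved
weak well-posedness for a class of systems containing \eqref{eL}, with coefficients that are
measurable in time and H\"older continuous in space.

Our purpose is to give a simpler proof of their result, stated below as Theorem \ref{t1}. The
argument of \cite{PR} works directly with the rough equation, whose solutions need not be
differentiable in the position. It therefore rests on a substantial linear theory: strong Lie
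solutions, the fundamental solution constructed in \cite{LPP} with its Gaussian and potential
estimates, weak well-posedness of the linear SDE, intrinsic Schauder regularity, and an intrinsic
It\^o formula. To these it adds a duality lemma, derived from the forward and backward Kolmogorov
equations, and the completeness of two spaces of measure flows.

None of these results is assumed here. Beyond basic It\^o calculus we quote two classical facts:
Skorokhod's existence theorem, and Kolmogorov's backward equation for SDEs with smooth coefficients.
Neither involves any non-degeneracy.

The strategy rests on three observations. First, well-posedness requires only a time-integrable bound
on the \emph{supremum} norm of the first two velocity derivatives of the backward solution. When the
coefficients are frozen along a characteristic of the drift, this norm satisfies a closed Gronwall
inequality. No density and no H\"older norm of the solution enters. Second, the bound is needed only
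for \emph{smooth} coefficients. Indeed, the ordinary It\^o formula compares a smooth backward
solution with any rough diffusion, so we never pass to the limit in a derivative or solve a PDE with
rough coefficients. Third, the fixed point can be taken among \emph{coefficients}, with a weighted
supremum norm. Completeness is then obvious, and one contraction covers the whole time interval and
both sets of hypotheses of \cite{PR}.

\subsection{Assumptions and main results}
Fix $T>0$ and $1\le d\le N$. Let $B$ be a constant $N\times N$ matrix and let $J$ be the $N\times d$
matrix $\binom{I_d}{0}$. On $[0,T]$ we study the equation
\begin{equation}\label{e1}
 \dd X_t=BX_t\,\dd t+J\big(b(t,X_t,[X_t])\dd t+\Sigma(t,X_t,[X_t])\dd W_t\big),\qquad [X_0]=\bar\mu_0,
\end{equation}
driven by a $d$-dimensional Brownian motion $W$. The coefficients $b$ and $\Sigma$ take values in
$\R^d$ and $\R^{d\times d}$. They are Borel functions on $[0,T]\times\R^N\times\PP(\R^N)$, where
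$\PP(\R^N)$ is the set of probability measures with the weak topology. We put
$Y:=\partial_t+\langle Bx,\nabla\rangle$.

\begin{assumption}[\bf Coercivity in $\R^d$]\label{H1}
There is $\lambda_0>0$ such that $\Sigma\Sigma^*\ge\lambda_0I_d$ everywhere.
\end{assumption}

\begin{assumption}[\bf Weak H\"ormander condition]\label{H2}
The Lie algebra generated by $\partial_{x_1},\dots,\partial_{x_d}$ and $Y$ has rank $N+1$.
\end{assumption}

The regularity of the coefficients is measured in an anisotropic distance and is specified in
Assumption \ref{H3}. Let $G(\mathbf C,\cdot)$ be the centred Gaussian density with covariance
$\mathbf C$, and for $\lambda>0$ set
\begin{equation}\label{Gau}
 \Gamma^\lambda(t,x;s,y):=G\big(\lambda\mathbf C_{s-t},\,y-e^{(s-t)B}x\big),\qquad
 \mathbf C_\tau:=\int_0^\tau e^{rB}JJ^*e^{rB^*}\dd r .
\end{equation}
This is the transition density of $\dd X_t=BX_t\,\dd t+\sqrt\lambda\,J\dd W_t$.

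\begin{theorem}[\bf Weak well-posedness, \cite{PR}]\label{t1}
Let Assumptions \ref{H1}, \ref{H2} and \ref{H3} hold. Then \eqref{e1} has a weak solution, which is
unique in law. It has the Feller and strong Markov properties, and it has a transition density $p$
such that, for suitable constants $C_\pm,\lambda_\pm>0$,
\begin{equation}\label{ee1}
 C_-\Gamma^{\lambda_-}(t,x;s,y)\le p(t,x;s,y)\le C_+\Gamma^{\lambda_+}(t,x;s,y),
 \qquad 0\le t<s\le T,\ x,y\in\R^N .
\end{equation}
\end{theorem}

The proof also covers Dini moduli of continuity, a direction suggested in \cite{PR}; see Remark
\ref{rDini}.

\subsection{Motivations and related literature}
MKV equations go back to McKean \cite{McK} and describe a typical particle in a large system with
mean field interaction. For $N=d$, H\"older coefficients with law-dependent diffusion were treated by
Chaudru de Raynal \cite{CdR} and by Chaudru de Raynal and Frikha \cite{CF}, using derivatives in the
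measure variable. Zhao \cite{Zhao}, Huang, Ren and Wang \cite{HRW}, and Pascucci and Rondelli
\cite{PR24} instead compare two linear equations through a Duhamel formula. This comparison, followed
by a contraction, is also the outer scheme of \cite{PR}, and we keep it. As in \cite{HRW}, we obtain
the comparison from It\^o's formula. For kinetic MKV equations with singular or density-dependent
coefficients, see \cite{Zhang,Bah} and the survey \cite{Pag}.

The devices in our linear estimates also have a history. Freezing along the characteristic through
the point of differentiation was used for Schauder estimates by Chaudru de Raynal, Honor\'e and
Menozzi \cite{CHM}. Freezing at the terminal point gives Levi's parametrix. Bass and Perkins
\cite{BP} used it once, without summing a series, and Menozzi \cite{Men} carried their idea to
degenerate equations. Chaining along a controlled path is the method of Polidoro \cite{Pol} and of
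Delarue and Menozzi \cite{DM} for lower bounds. Closest in technique are \cite{MPZ,CMPZ}, which
combine mollification and both freezings to estimate linear heat kernels and then their derivatives.
Our contribution is the observation that Theorem \ref{t1} needs so little of this analysis that all
of it can be proved in a few pages. In particular, well-posedness is obtained independently of the
Gaussian bounds.

\medskip
Section \ref{s2} contains the last assumption and the estimate for Gaussian kernels. In Section
\ref{s3} we prove two a priori estimates for smooth coefficients. Theorem \ref{t1} is deduced in
Section \ref{s4}.

\section{Anisotropic H\"older spaces and Gaussian kernels}\label{s2}
As in \cite{PR}, we work in the coordinates of Lanconelli and Polidoro \cite{LP}, in which Assumption
\ref{H2} takes the following form. We have $\R^N=\R^{d_0}\times\dots\times\R^{d_q}$ with $d_0=d$, and
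the corresponding blocks of $B$ satisfy
\begin{equation}\label{block}
 B_{ij}=0\quad\text{for } i>j+1,\qquad \operatorname{rank}B_{j,j-1}=d_j\quad\text{for }1\le j\le q .
\end{equation}

\begin{definition}[\bf Anisotropic norm and dual metrics]
Let $j(i)\in\{0,\dots,q\}$ be the block containing the $i$-th coordinate. For $\alpha\in\,]0,1]$ put
\[
 |x|_B:=\sum_{i=1}^N|x_i|^{\frac1{2j(i)+1}},\qquad
 [f]_\alpha:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|_B^\alpha}.
\]
Let $\PP_1:=\PP(\R^N)$, and let $\PP_2$ consist of the laws which integrate $|x|_B^\alpha$. On these
two sets we define, respectively,
\[
 \mm_1(\mu,\nu):=\sup_{\|f\|_\infty+[f]_\alpha\le1}\int f\,\dd(\mu-\nu),\qquad
 \mm_2(\mu,\nu):=\sup_{[f]_\alpha\le1}\int f\,\dd(\mu-\nu).
\]
\end{definition}

\begin{assumption}[\bf Coefficients and initial datum]\label{H3}
The functions $b$ and $\Sigma$ are bounded. For some $\alpha\in\,]0,1]$, $L>0$ and $i\in\{1,2\}$,
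\begin{equation}\label{hol}
 |b(t,x,\mu)-b(t,y,\nu)|+|\Sigma(t,x,\mu)-\Sigma(t,y,\nu)|\le L\big(|x-y|_B^\alpha+\mm_i(\mu,\nu)\big)
\end{equation}
whenever $t\in[0,T]$, $x,y\in\R^N$ and $\mu,\nu\in\PP_i$. If $i=1$, the law $\bar\mu_0$ is arbitrary.
If $i=2$, it satisfies $\int|x|^\alpha\bar\mu_0(\dd x)<\infty$.
\end{assumption}

Since $\Sigma$ is bounded, the pair $F:=(\Sigma\Sigma^*,b)$ also satisfies \eqref{hol}, with another
constant.

\begin{notation}
Let $\K$ be the set of Borel functions $c=(a,\beta)$ on $[0,T]\times\R^N$, with $a$ a symmetric
$d\times d$ matrix and $\beta\in\R^d$, such that
\[
 \Lambda^{-1}I_d\le a\le\Lambda I_d,\qquad |\beta|\le\Lambda,\qquad
 |c(t,x)-c(t,y)|\le\Lambda|x-y|_B^\alpha .
\]
Here $\Lambda\ge1$ is fixed so large that $F(\cdot,\cdot,\mu)\in\K$ for all $\mu\in\PP_i$. A
\emph{$c$-diffusion} is a weak solution, on some interval $[t,T]$, of
\begin{equation}\label{lin}
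 \dd X_r=BX_r\,\dd r+J\big(\beta(r,X_r)\dd r+\sqrt{a}(r,X_r)\dd W_r\big).
\end{equation}
By L\'evy's characterization, any Borel $d\times d$ matrix $\sigma$ with $\sigma\sigma^*=a$ gives the
same processes $X$ as $\sqrt a$. The Kolmogorov operator of \eqref{lin} is $Y+c\cdot\D$, where the
dot is the Euclidean product and
\[
 \D u:=\Big(\tfrac12(\partial_{x_ix_j}u)_{i,j\le d},\ (\partial_{x_i}u)_{i\le d}\Big).
\]
A quantity is \emph{structural} if it depends only on $d,B,T,\alpha,\Lambda$. Until the last step of
Section \ref{s4}, the letter $C$ denotes positive structural constants. We write $C_b^\infty$ for the
functions that are bounded with all their derivatives, and set
\[
 k(\tau):=\tau^{\frac\alpha2-1},\qquad 0<\tau\le T .
\]
\end{notation}

The H\"ormander condition is used only through a scaling property, which goes back to \cite{LP}. Let
$\delta_\tau$ be the diagonal matrix that multiplies the $j$-th block by $\tau^{j+1/2}$. Then
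$|\delta_\tau x|_B=\sqrt\tau\,|x|_B$ and $\delta_\tau J=\sqrt\tau J$. We claim that, for
$0<\tau\le T$ and $|r|\le\tau$,
\begin{equation}\label{scal}
 |\delta_\tau^{-1}e^{rB}\delta_\tau|\le C,\qquad
 |\delta_\tau^{-1}e^{rB}J|\le C\tau^{-1/2},\qquad
 C^{-1}I_N\le\delta_\tau^{-1}\mathbf C_\tau\delta_\tau^{-1}\le CI_N .
\end{equation}
Indeed, $B_\tau:=\tau\delta_\tau^{-1}B\delta_\tau$ has blocks $\tau^{1+j-i}B_{ij}$. So it extends
continuously to $\tau\in[0,T]$ and always satisfies \eqref{block}. The first two bounds follow from
$\delta_\tau^{-1}e^{rB}\delta_\tau=e^{(r/\tau)B_\tau}$. The matrix in the third equals
$\int_0^1e^{rB_\tau}JJ^*e^{rB_\tau^*}\dd r$. It is continuous in $\tau\in[0,T]$, and it is positive
definite because, by \eqref{block}, the columns of $J,B_\tau J,\dots,B_\tau^qJ$ span $\R^N$.

If $c=(a,\beta)\in\K$ is continuous and independent of $x$, then \eqref{lin} has the Gaussian
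transition density
\begin{gather*}
 G^c(t,x;s,y):=G\big(\mathbf A,\,y-e^{(s-t)B}x-m\big),\\
 \mathbf A:=\int_t^se^{(s-r)B}Ja(r)J^*e^{(s-r)B^*}\dd r,\qquad m:=\int_t^se^{(s-r)B}J\beta(r)\dd r .
\end{gather*}
It solves $(Y+c\cdot\D)G^c=0$ for $t<s$. Derivatives of kernels always act on $(t,x)$.

\begin{lemma}[\bf Gaussian kernels]\label{lG}
Put $\Gl:=\Gamma^{1/(2\Lambda)}$ and $\Gu:=\Gamma^{4\Lambda}$. For $c$ as above and $\tau=s-t>0$, we
have at the point $(t,x;s,y)$
\begin{gather}
 C^{-1}\Gl\le G^c\le C\,\Gu,\label{G0}\\
 \big(|y-e^{\tau B}x|_B^\alpha+|x-e^{-\tau B}y|_B^\alpha\big)\,|\D G^c|\le Ck(\tau)\,\Gu .\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=y-e^{\tau B}x$, $w=\delta_\tau^{-1}z$ and $\|z\|^2=\langle\mathbf C_\tau^{-1}z,z\rangle$. By
\eqref{scal}, $\|z\|$ is comparable to $|w|$, and $\|m\|\le C$. Hence
$\frac12\|z\|^2-C\le\|z-m\|^2\le2\|z\|^2+C$. Since
$\Lambda^{-1}\mathbf C_\tau\le\mathbf A\le\Lambda\mathbf C_\tau$, we get
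\[
 C^{-1}\Gl\le G^c\le C\,\Gamma^{2\Lambda}\le Ce^{-|w|^2/C}\,\Gu ,
\]
which proves \eqref{G0}. By \eqref{scal} again, the exponent of $G^c$ is a quadratic polynomial in
$w$ with bounded coefficients, and $w$ is affine in $x$ with $|\partial_{x_i}w|\le C\tau^{-1/2}$ for
$i\le d$. Thus $|\D G^c|\le C\tau^{-1}(1+|w|)^2G^c$. Finally,
\[
 |z|_B+|e^{-\tau B}z|_B=\sqrt\tau\big(|w|_B+|\delta_\tau^{-1}e^{-\tau B}\delta_\tau w|_B\big)
 \le C\sqrt\tau\,(1+|w|).
\]
The factor $e^{-|w|^2/C}$ absorbs the powers of $1+|w|$, and \eqref{G2} follows.
\end{proof}

\section{Two a priori estimates}\label{s3}
These are the two classical results that we quote.
\begin{itemize}
\item[(S)] An SDE whose coefficients are Borel, continuous in $x$ and of linear growth uniformly in
time has a weak solution for every initial law (Skorokhod; see \cite{HS}). In particular,
$c$-diffusions exist for every $c\in\K$, initial time and initial law.
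\item[(K)] Let $c\in\K\cap C_b^\infty$, so that the coefficients of \eqref{lin} have bounded
derivatives of all positive orders. Then the solutions $X^{t,x}$ of \eqref{lin} with $X^{t,x}_t=x$
form a Markov family. For $f\in C_b^\infty$, the function $u(t,x)=\E f(X^{t,x}_s)$ belongs to
$C^{1,2}([0,s]\times\R^N)$, has bounded $x$-derivatives of all orders, and solves
$(Y+c\cdot\D)u=0$ (see \cite[Chapter 5]{Fr} and \cite[Chapter 2]{Kr}).
\end{itemize}

Let $X$ be a $c'$-diffusion with $c'\in\K$. Variation of constants and the boundedness of $c'$ give
\begin{equation}\label{mom}
 \E\big[|X_s-e^{(s-t)B}X_t|^2\mid\F_t\big]\le C(s-t).
\end{equation}
Suppose also that $u\in C^{1,2}([t,s]\times\R^N)$ solves $(Y+c\cdot\D)u=0$ for some $c\in\K$, and
that $u$ and $\D u$ are bounded. Then It\^o's formula gives
\begin{equation}\label{ito}
 \E[u(s,X_s)\mid\F_t]-u(t,X_t)=\E\Big[\int_t^s\big((c'-c)\cdot\D u\big)(r,X_r)\,\dd r\Bigm|\F_t\Big].
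\end{equation}

We also need Gronwall's lemma in convolution form (cf.\ \cite[Section 7.1]{Hen}). Write
$g*\phi(\tau)=\int_0^\tau g(\tau-r)\phi(r)\dd r$. Given $M>0$, choose $\kappa>0$ such that
\begin{equation}\label{kappa}
 M\int_0^Te^{-\kappa r}k(r)\,\dd r\le\tfrac12 .
\end{equation}
Then $\|(Mk)^{*n}\|_{L^1(0,T)}\le e^{\kappa T}2^{-n}$, so $k_M:=\sum_{n\ge1}(Mk)^{*n}$ is integrable
on $]0,T]$. For bounded Borel $\phi\ge0$ and Borel $g\ge0$, iteration shows that
\begin{equation}\label{gron}
 \phi\le g+Mk*\phi\quad\Longrightarrow\quad\phi\le g+k_M*g .
\end{equation}

The next lemma is the key estimate. We prove it by testing the true backward solution along a
Gaussian process.

\begin{lemma}[\bf Derivative estimate]\label{lD}
There is a structural function $K\in L^1(0,T)$ such that, for $c,f,u$ as in {\rm(K)},
\[
 \|\D u(t,\cdot)\|_\infty\le[f]_\alpha\,K(s-t),\qquad 0\le t<s\le T .
\]
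\end{lemma}

\begin{proof}
Fix $t<s$ and $\xi\in\R^N$. Set $\xi_r=e^{(r-t)B}\xi$, $\hat c(r)=c(r,\xi_r)$ and
$g=(c-\hat c)\cdot\D u$. Identity \eqref{ito} for the $\hat c$-diffusion started from $(t,x)$ reads
\[
 u(t,x)=f(\xi_s)+\int G^{\hat c}(t,x;s,y)\big(f(y)-f(\xi_s)\big)\dd y
 +\int_t^s\!\!\int G^{\hat c}(t,x;r,y)\,g(r,y)\,\dd y\,\dd r .
\]
Keeping $\xi$ fixed, we apply $\D$ in $x$. This may be done under the time integral: the inner
integral is an average of translates of $g(r,\cdot)$ evaluated at $e^{(r-t)B}x$, so by (K) its
$x$-derivatives are bounded uniformly in $r$. We then put $x=\xi$. Since
\[
 |f(y)-f(\xi_s)|\le[f]_\alpha|y-\xi_s|_B^\alpha,\qquad
 |g(r,y)|\le\Lambda|y-\xi_r|_B^\alpha\,\|\D u(r,\cdot)\|_\infty,
\]
and $\Gu$ has mass one in $y$, estimate \eqref{G2} gives
\[
 |\D u(t,\xi)|\le M[f]_\alpha\,k(s-t)+M\int_t^sk(r-t)\,\|\D u(r,\cdot)\|_\infty\,\dd r
\]
with $M$ structural. Take the supremum over $\xi$ and apply \eqref{gron} to the bounded function
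$\phi(\tau)=\|\D u(s-\tau,\cdot)\|_\infty$. As $Mk+k_M*Mk=k_M$, the claim holds with $K=k_M$.
\end{proof}

The second estimate is needed only for \eqref{ee1}. This time we test a Gaussian backward solution
along the true process.

\begin{lemma}[\bf Gaussian bounds]\label{lB}
There are structural constants $C_\pm,\lambda_\pm>0$ such that, for $c\in\K\cap C_b^\infty$ and
$t<s$, the law $P(t,x;s,\cdot)$ of $X^{t,x}_s$ satisfies
\begin{equation}\label{meas}
 C_-\Gamma^{\lambda_-}(t,x;s,y)\,\dd y\le P(t,x;s,\dd y)\le C_+\Gamma^{\lambda_+}(t,x;s,y)\,\dd y .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Upper bound.} Write $X=X^{t,x}$, and let $\Gu_{t,s}$ and $\Gl_{t,s}$ be the transition
operators with kernels $\Gu$ and $\Gl$. For $y\in\R^N$ put $c_y(r)=c(r,e^{(r-s)B}y)$ and
$Z_y=G^{c_y}(\cdot,\cdot;s,y)$. By \eqref{G2},
\[
 \big|(c-c_y)\cdot\D Z_y\big|(r,z)\le Ck(s-r)\,\Gu(r,z;s,y).
\]
Hence, for $t<s'<s$, \eqref{ito} gives
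\[
 \big|\E Z_y(s',X_{s'})-Z_y(t,x)\big|\le C\int_t^sk(s-r)\,\E\,\Gu(r,X_r;s,y)\,\dd r .
\]
Integrate against $f(y)\dd y$, with $f\ge0$ bounded and continuous, and bound both occurrences of
$Z_y$ by \eqref{G0}. As $s'\uparrow s$, both $\Gu_{s',s}f(X_{s'})$ and $\Gl_{s',s}f(X_{s'})$ converge
boundedly to $f(X_s)$. With $\phi(r):=\E\,\Gu_{r,s}f(X_r)$, we obtain
\begin{equation}\label{two}
 C^{-1}\Gl_{t,s}f(x)-C\!\int_t^s\! k(s-r)\phi(r)\dd r\le\E f(X_s)\le
 C\,\Gu_{t,s}f(x)+C\!\int_t^s\! k(s-r)\phi(r)\dd r .
\end{equation}
Now use the second inequality with $(r,\Gu_{r,s}f)$ in place of $(s,f)$. By the Chapman-Kolmogorov
identity for $\Gu$, it becomes
\[
 \phi(r)\le C\,\Gu_{t,s}f(x)+C\int_t^rk(r-r')\phi(r')\,\dd r',\qquad t<r\le s .
\]
So $\phi\le C\,\Gu_{t,s}f(x)$ by \eqref{gron}. Since $\phi(s)=\E f(X_s)$, the upper bound follows.

\emph{Lower bound.} Inserting the bound on $\phi$ in the first inequality of \eqref{two}, we find
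\[
 P(t,x;s,\dd y)\ge\Big(C^{-1}\Gl(t,x;s,y)-C\,\Gu(t,x;s,y)\int_0^{s-t}k(r)\dd r\Big)\dd y .
\]
By \eqref{scal}, for each $R$ there are therefore $\varepsilon,h_0>0$, depending only on $R$ and the
structural data, such that for all $(t,x)$ and $0<h\le\min\{h_0,T-t\}$,
\begin{equation}\label{loc}
 P(t,x;t+h,\dd y)\ge\frac{\varepsilon\,\dd y}{\det\delta_h}\qquad\text{on }
 \big\{y:|\delta_h^{-1}(y-e^{hB}x)|\le R\big\}.
\end{equation}

We chain this bound. Fix $t<s$ and $x,y$, and put $\tau=s-t$ and
$w=\delta_\tau^{-1}(y-e^{\tau B}x)$. Let $\gamma$ solve
\[
 \gamma'=B\gamma+Jv,\qquad\gamma(t)=x,\qquad v(r):=J^*e^{(s-r)B^*}\mathbf C_\tau^{-1}\delta_\tau w .
\]
Then $\gamma(s)=y$, and $|v|\le C|w|/\sqrt\tau$ by \eqref{scal}. For a positive integer $n\ge|w|^2$
set $h=\tau/n$, $t_j=t+jh$ and $U_j=\gamma(t_j)+\delta_hU$, where $U$ is the Euclidean unit ball. If
$x'\in U_j$ and $y'\in U_{j+1}$, then by \eqref{scal}
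\[
 |\delta_h^{-1}(y'-e^{hB}x')|\le C+\int_{t_j}^{t_{j+1}}\big|\delta_h^{-1}e^{(t_{j+1}-r)B}Jv(r)\big|\dd r
 \le C+\frac{C|w|}{\sqrt n}\le R
\]
with $R$ structural. Take $\varepsilon,h_0$ for this $R$, and choose $n=\lceil|w|^2+T/h_0\rceil$. For
a Borel set $A\subset U_n=y+\delta_hU$, we keep only the paths with $X_{t_j}\in U_j$ for all $j$. The
Markov property and \eqref{loc} give
\[
 P(t,x;s,A)\ge(\varepsilon|U|)^{n-1}\frac{\varepsilon|A|}{\det\delta_h}
 \ge\frac{e^{-C|w|^2}}{C\det\delta_\tau}\,|A|\ge C_-\Gamma^{\lambda_-}(t,x;s,y)\,|A| ,
\]
where the last step holds by \eqref{scal} for small structural $\lambda_-$ and $C_-$. Let $A$ be a
ball shrinking to $y$. Lebesgue's differentiation theorem then gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
\noindent\textbf{Step 1: the linear equation.}
Let $c\in\K$. Extend it by $c(0,\cdot)$ for $t<0$ and by $c(T,\cdot)$ for $t>T$, and mollify it in
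$t$ and in $x$. The conditions defining $\K$ are convex and translation invariant, so the
mollifications $c_n$ belong to $\K\cap C_b^\infty$. Almost every $r$ is a Lebesgue point of
$c(\cdot,x)$ for all $x\in\mathbb Q^N$. For such $r$, equicontinuity in $x$ gives
$c_n(r,\cdot)\to c(r,\cdot)$ locally uniformly. Thus the functions
\[
 \varepsilon_n(r):=\sup_{x\in\R^N}\frac{|c_n(r,x)-c(r,x)|}{1+|x|}
\]
are uniformly bounded and tend to zero almost everywhere.

Fix $s\le T$ and $f\in C_b^\infty$. Note that $[f]_\alpha<\infty$, because
$\min\{1,|x|\}\le|x|_B^\alpha$. Let $u_n$ be the backward solution given by (K) for $c_n$ and $f$.
Let $X$ be \emph{any} $c'$-diffusion, with $c'\in\K$. By \eqref{ito}, Lemma \ref{lD} and \eqref{mom},
\begin{equation}\label{key}
 \big|\E[f(X_s)\mid\F_t]-u_n(t,X_t)\big|\le[f]_\alpha\Big(\int_t^sK(s-r)\,
 \|(c'-c)(r,\cdot)\|_\infty\,\dd r+C(1+|X_t|)\,\eta_n\Big),
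\end{equation}
where $\eta_n:=\int_0^sK(s-r)\varepsilon_n(r)\dd r\to0$ by dominated convergence. We draw three
consequences.

\smallskip
(a) Take $c'=c$ and $X$ started from $(t,x)$, which is possible by (S). Then
$u_n(t,x)\to\E f(X_s)$, locally uniformly on $[0,s]\times\R^N$. Hence the law $P^c(t,x;s,\cdot)$ of
$X_s$ does not depend on the choice of $X$, and $P^c_{t,s}f(x):=\E f(X_s)$ is continuous in $(t,x)$.
By \eqref{mom}, it is also continuous in $s$, locally uniformly in $(t,x)$. Since $C_b^\infty$
determines weak convergence, $(t,x,s)\mapsto P^c(t,x;s,\cdot)$ is weakly continuous. This is the
Feller property.

\smallskip
(b) Take $c'=c$ and an arbitrary initial law. Letting $n\to\infty$ in \eqref{key} gives
\[
 \E[f(X_s)\mid\F_t]=P^c_{t,s}f(X_t).
\]
So every $c$-diffusion is Markov with transition function $P^c$, and its law is determined by $c$ and
its initial law. Being a Feller process with continuous paths, it is strong Markov.

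\smallskip
(c) Let $\mu^c_s$ be the law at time $s$ of the $c$-diffusion with $[X_0]=\bar\mu_0$. In \eqref{key}
take $t=0$ and $[X_0]=\bar\mu_0$, let $n\to\infty$, and then take expectations. This gives
\begin{equation}\label{stab}
 \Big|\int f\,\dd(\mu_s^{c'}-\mu_s^c)\Big|\le[f]_\alpha\int_0^sK(s-r)\,
 \|(c'-c)(r,\cdot)\|_\infty\,\dd r,\qquad c,c'\in\K .
\end{equation}

\medskip
\noindent\textbf{Step 2: the density.}
By (a), $P^{c_n}(t,x;s,\cdot)\to P^c(t,x;s,\cdot)$ weakly, so \eqref{meas} holds for every $c\in\K$.
In particular $P^c(t,x;s,\cdot)$ is absolutely continuous, and
\[
 p^c(t,x;s,y):=\liminf_{n\to\infty}\frac{P^c(t,x;s,y+n^{-1}U)}{|n^{-1}U|}
\]
is a jointly Borel version of its density. The kernels $\Gamma^{\lambda_\pm}$ are continuous, so
$p^c$ satisfies \eqref{ee1} at every point.

\medskip
\noindent\textbf{Step 3: the fixed point.}
Let $i$ be as in Assumption \ref{H3}. All the laws $\mu^c_s$, and the marginals of any solution of
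\eqref{e1}, belong to $\PP_i$. For $i=2$ this follows from $|x|_B^\alpha\le C(1+|x|^\alpha)$, the
moment condition on $\bar\mu_0$, and \eqref{mom}, which uses only the boundedness of the
coefficients. Since $t\mapsto\mu_t^c$ is weakly continuous, we can define
\[
 \Phi:\K\longrightarrow\K,\qquad\Phi(c)(t,x):=F(t,x,\mu^c_t).
\]
If $\Phi(c)=c$, then the $c$-diffusion with initial law $\bar\mu_0$ solves \eqref{e1}. Conversely, a
solution $X$ of \eqref{e1} is a $c$-diffusion for $c(t,x):=F(t,x,[X_t])$, and $\Phi(c)=c$ by (b). In
view of Steps 1 and 2, it remains to show that $\Phi$ has exactly one fixed point.

Truncation and mollification do not increase $[f]_\alpha$. By dominated convergence, \eqref{stab}
therefore extends to all the test functions in the definition of $\mm_i$; for $i=2$ we use the bound
$|f(x)|\le|f(0)|+|x|_B^\alpha$. If $M$ is the Lipschitz constant of $F$ in the measure variable, we
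get
\[
 \|(\Phi(c')-\Phi(c))(s,\cdot)\|_\infty\le M\,\mm_i(\mu_s^{c'},\mu_s^c)
 \le M\int_0^sK(s-r)\,\|(c'-c)(r,\cdot)\|_\infty\,\dd r .
\]
Choose $\kappa$ as in \eqref{kappa}, with $K$ in place of $k$. For the norm
$\|c\|_\kappa:=\sup_{t,x}e^{-\kappa t}|c(t,x)|$ we then have
\[
 \|\Phi(c')-\Phi(c)\|_\kappa\le\tfrac12\|c'-c\|_\kappa .
\]
The set $\K$ is closed under uniform limits, hence complete for this norm. Banach's fixed point
theorem completes the proof. \qed

\begin{remark}[\bf Dini coefficients]\label{rDini}
Let $\omega$ be increasing and concave, with $\omega(0)=0$ and $\int_0^1\omega(r)r^{-1}\dd r<\infty$.
Theorem \ref{t1} remains true if $|\cdot|_B^\alpha$ is replaced by $\omega(|\cdot|_B)$ throughout,
and $|x|^\alpha$ by $\omega(|x|)$ in the moment condition. Indeed,
$\omega(\theta r)\le(1+\theta)\omega(r)$ for $\theta,r\ge0$, so Lemma \ref{lG} holds with
$k(\tau)=\omega(\sqrt\tau)/\tau$. This function is integrable, which is the only property of $k$ used
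afterwards. The finiteness of the seminorm on $C_b^\infty$ in Step 1 follows from
$\omega(r)\ge\omega(1)\min\{1,r\}$, and the moment bound in Step 3 from the subadditivity of
$\omega$.
\end{remark}

\end{document}
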